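\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\M{{\mathcal M}}
\newcommand\cL{{\mathcal L}}
\newcommand\cH{{\mathcal H}}
\newcommand\cE{{\mathcal E}}
\newcommand\cC{{\mathcal C}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cT{{\mathcal T}}
\newcommand\cS{{\mathfrak S}}
\newcommand\sB{{\mathsf B}}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\ve{\varepsilon}
\newcommand\re{\operatorname{Re}}
\newcommand\norm[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{consequence}[thm]{Consequence}
\newtheorem{applem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{conventions}[thm]{Conventions}

\begin{document}

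\title[Berezin-Toeplitz Path Integrals in Real and Imaginary Time]
{Wiener-Regularized Path Integrals for Berezin-Toeplitz Operators on
Complex Manifolds in Real and Imaginary Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Daubechies-Klauder formula, which expresses the evolution
generated by a Berezin-Toeplitz operator as an ultra-diffusive limit of
Wiener integrals. We prove it on every complete Hermitian manifold, with no
K\"ahler condition and no bound on any curvature. The symbol is locally
integrable, and its sum with some multiple of the holomorphic Laplacian is
bounded below. This condition is necessary for the Wiener integrals to define
bounded operators in imaginary time. Under the same condition, the real-time
integrals represent a unitary group on the Bergman space if and only if the
quadratic form of the symbol is densely defined. The real-time formula also
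holds whenever the minimal Berezin-Toeplitz operator is essentially
self-adjoint. It does not extend to all self-adjoint Berezin-Toeplitz
operators: on the Fock-Bargmann space we construct a smooth symbol with a
closed, semibounded, densely defined form for which it fails at almost every
time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Scope of this work}

This work concerns the representation of quantum dynamics by integrals over
Brownian paths in phase space. In Berezin's scheme \cite{Ber74}, a real
function $f$ on a complex manifold $\M$ is quantized by compressing
multiplication by $f$ to the Hilbert space $\cH$ of square-integrable
holomorphic sections in a line bundle. Daubechies and Klauder \cite{DK85}
found that the evolution generated by the resulting operator $T_f$ can be
recovered from a Brownian motion $\sB$ whose diffusion constant $D$ tends to
infinity. In geometric notation their formula reads
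\begin{equation}\label{eq:intro}
 \bigl(e^{-ztT_f}K_f\bigr)(x,y)=\lim_{D\to\infty}p_{D,t}(x,y)\,
 \E^{D,t}_{x,y}\Bigl[e^{-\int_0^t(D\rho+zf)(\sB_r)\,dr}H^{-1}_{\sB,t}\Bigr].
\end{equation}
Here $H$ is horizontal transport, $\rho$ is a curvature term, and $K_f$
projects onto the closure of the domain of $T_f$. Real time corresponds to
$z=\pm i$ and imaginary time to $z=1$.

In real time, \eqref{eq:intro} was proved on certain homogeneous phase spaces
\cite{DK85,DKP87}, for symbols that obey growth conditions and give an
essentially self-adjoint operator. Charles \cite{Cha99} treated compact
K\"ahler manifolds. Yamashita \cite{Yam22} treated smooth bounded symbols on a
class of non-compact K\"ahler manifolds and named unbounded symbols as an open
problem. In imaginary time the most general result known to us is that of
Bodmann \cite{Bod02}. It requires a complete K\"ahler metric with Ricci
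curvature bounded below, and both $\rho$ and $f$ must be Kato decomposable.
The passage to real time for such symbols is left open there.

Our first goal is to remove these restrictions. We keep only the completeness
of a Hermitian metric, which can be arranged on any complex manifold without
changing $\cH$. We call a locally integrable symbol \emph{stable} if its sum
with some multiple of the holomorphic Laplacian is bounded below.
Theorem~\ref{thm:DK} establishes \eqref{eq:intro} for every stable symbol when
$\re z>0$. It does so in real time as well, provided that the form of $f$ is
densely defined. This contains Bodmann's theorem and settles the real-time
question for his class of symbols. The theorem also covers, in real time, every
locally integrable symbol whose minimal operator is essentially self-adjoint.
For a general metric the expectation in \eqref{eq:intro} is an improper
integral, obtained by exhausting $\M$. It converges absolutely in Bodmann's
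setting, and for a suitable metric on any complex manifold when $f$ is bounded
below.

Our second goal is to determine how far the formula can go. Stability is
necessary in imaginary time, and density of the form domain is necessary in
real time. One would still hope that the real-time formula holds whenever $f$
defines a self-adjoint operator through a closed, semibounded form on $\cH$,
since that hypothesis does not mention the regularization.
Theorem~\ref{thm:counter} shows that this is false already on the
Fock-Bargmann space.

Several of our tools come from earlier work. The splitting of an integral
kernel into three factors is taken from \cite{BLW99,Bod02}, and the
identification of weak limits by essential self-adjointness from \cite{DK85}.
Our resolvent limit is a variant of monotone convergence for forms
\cite{Sim78,BtE14,VV20}. Singular imaginary potentials in Euclidean space were
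studied by Nelson and Kato \cite{Nel64,Kat78}. Density of a compressed form
plays the same part in the Zeno product formula of Exner and Ichinose
\cite{EI21} as it does here.

\subsection{Structure and Contents}

Section~\ref{sec:forms} associates operators with locally integrable symbols.
Section~\ref{sec:limit} obtains their evolutions as strong limits of
Schr\"odinger semigroups with complex coupling. Section~\ref{sec:prob} passes
to integral kernels and proves the Daubechies-Klauder formula.
Section~\ref{sec:sharp} contains the necessity results and two
counterexamples, and Section~\ref{sec:summary} gives a summary. The appendices
supply a stopping time that replaces global heat-kernel bounds, the
Feynman-Kac formula that we need, and the choice of a metric.

\section{Berezin-Toeplitz Operators with Locally Integrable Symbols}
\label{sec:forms}

\subsection{The Holomorphic Laplacian of a Hermitian Metric}

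\begin{conventions}
Throughout, $\M$ is a connected complex manifold of dimension $n$ with a
complete Hermitian metric $g$ and volume measure $m$. It carries a holomorphic
line bundle $\cL$ with a smooth Hermitian metric $h$. We write $|u|^2=h(u,u)$
and $L^2=L^2(hm)$. Inner products are conjugate linear in the first argument.
The holomorphic sections in $L^2$ form the Bergman space $\cH$, with
orthogonal projector $K$. For $\xi\in\cL_x$, the vector $e_\xi\in\cH$ is
defined by $(e_\xi,\psi)=h(\xi,\psi(x))$ for $\psi\in\cH$. The kernel of a
bounded operator $B$ on $\cH$ is given by
$h(\xi,B(x,y)\eta)=(e_\xi,Be_\eta)$, where $\eta\in\cL_y$.

A \emph{symbol} is a real function $f\in L^1_\loc(m)$. The letter $\Omega$
denotes a relatively compact open set, and $\Omega\nearrow\M$ refers to any
increasing sequence of such sets with union $\M$. Integrals over $\M$ are
taken with respect to $m$. The constant $c$ may change from line to line.
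\end{conventions}

\begin{defn}
Let $\cE(u,v)=2(\bar\partial u,\bar\partial v)$ on
$\cQ(\cE)=\{u\in L^2:\bar\partial u\in L^2\}$, and write $\cE(u)=\cE(u,u)$.
This form is closed. Its operator $A\ge0$ has null space $\cH$. The
differential operator $2\bar\partial^*\bar\partial$ is formally self-adjoint
with principal symbol $|\cdot|_g^2$. By \cite[Proposition 2.5]{BGV92} it can be
written uniquely as
\begin{equation}\label{eq:weitz}
 2\bar\partial^*\bar\partial=\nabla^*\nabla+\rho
\end{equation}
with a unitary connection $\nabla$ and a smooth real function $\rho$. If $g$
is K\"ahler, then $\nabla$ is the Chern connection and $\rho$ is the curvature
term of \cite{Bod02}.
\end{defn}

By ellipticity, $\cQ(\cE)\subset H^1_\loc$. On sections supported in a fixed
compact set, the form norm is equivalent to the $H^1$-norm. Let $\cC$ be the
space of bounded, compactly supported $H^1$-sections. Mollification
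approximates any element of $\cC$ by smooth sections with a common compact
support, both in $H^1$ and boundedly almost everywhere.

Completeness enters through cut-off functions. Fix $o\in\M$ and put
\[
 \vartheta_j=\tfrac\pi2\min\bigl\{1,(j^{-1}\operatorname{dist}(o,\cdot)-1)^+\bigr\},
 \qquad \chi_j=\cos\vartheta_j,\qquad \tilde\chi_j=\sin\vartheta_j .
\]
Then $\chi_j$ has compact support, $\chi_j\nearrow1$, and
$|d\vartheta_j|\le 2/j$. Hence $\chi_ju\to u$ in $\cQ(\cE)$, and $C_c^\infty$
is a core for $\cE$. The product rule gives the localization formula
\begin{equation}\label{eq:IMS}
 \cE(\chi_ju)+\cE(\tilde\chi_ju)=\cE(u)+\int|d\vartheta_j|^2|u|^2 .
\end{equation}

\subsection{Stable Symbols and Their Quadratic Forms}

\begin{defn}
A symbol $f$ is \emph{stable} if for some $D_0>0$ the form
\[
 q(u)=D_0\,\cE(u)+\int f|u|^2
\]
is bounded below on $C_c^\infty$, or equivalently on $\cC$. Adding a constant
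to $f$ multiplies both sides of \eqref{eq:intro} by the same factor. After
doing so and increasing $D_0$, we may and shall assume that
$q(u)\ge\cE(u)+\norm u^2$.
\end{defn}

Stability allows cancellations between $f^+$ and $f^-$, so closability needs
a proof.

\begin{lem}
If $f$ is stable, then $q$ is closable on $\cC$.
\end{lem}
\begin{proof}
Let $(u_k)$ be a $q$-Cauchy sequence in $\cC$ with $\norm{u_k}\to0$. Since
$\cE$ is closed and $\cE\le q$, we have $\cE(u_k)\to0$. Thus $u_k\to0$ in
$H^1_\loc$ and, along a subsequence, almost everywhere. Fix $v\in\cC$ and put
$v_k=(1-|u_k|)^+v$. Then $|v_k|\le|v|$ and $v_k\to v$ almost everywhere. Also
$v_k\to v$ in $H^1$, because $\bigl|d|u_k|\bigr|\le|\nabla u_k|$. Therefore
$q(v-v_k)\to0$, and $q(v-v_k,u_k)\to0$ by the Cauchy-Schwarz inequality.
Moreover $|h(v_k,u_k)|\le|v|\min\{1,|u_k|\}$, so $q(v_k,u_k)\to0$ by dominated
convergence. It follows that $q(v,u_k)\to0$ for every $v\in\cC$, and hence
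$q(u_k)\to0$.
\end{proof}

We denote the closure again by $q$ and its domain by $\cQ\subset\cQ(\cE)$.

\begin{prop}\label{prop:pv}
Let $f$ be stable. For every $\psi\in\cH$ the limit
\[
 \cT_f(\psi)=\lim_{j\to\infty}\int f\chi_j^2|\psi|^2
\]
exists in $(-\infty,\infty]$. It is finite exactly when $\psi\in\cQ$, and then
it equals $q(\psi)$. In particular, $\cT_f$ is a closed, semibounded form with
domain $\cQ\cap\cH$.
\end{prop}
\begin{proof}
Set $q=\infty$ outside $\cQ$, so that $q$ is lower semicontinuous on $L^2$.
By \eqref{eq:IMS} and $q(\tilde\chi_ju)\ge0$,
\[
 q(\chi_ju)\le q(u)+4D_0j^{-2}\norm u^2
\]
for $u\in\cC$, and by approximation for $u\in\cQ$. Together with lower
semicontinuity this gives $q(\chi_ju)\to q(u)$ for every $u\in L^2$. For
$\psi\in\cH$ we have $\chi_j\psi\in\cC$ and
$\cE(\chi_j\psi)=\int|d\chi_j|^2|\psi|^2\to0$, which proves the claim.
\end{proof}

\begin{defn}
For stable $f$, let $K_f$ be the orthogonal projector onto the closure of
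$\cQ\cap\cH$. Let $T_f$ be the self-adjoint operator on this closure that
belongs to $\cT_f$.

For an arbitrary symbol $f$, the \emph{minimal operator} $T_f^{\min}$ is
defined on those $\psi\in\cH$ for which $f\psi$ is square-integrable outside
some compact set. It is determined by
\[
 (T_f^{\min}\psi,\phi)=\int f\,h(\psi,\phi)\qquad\text{for all }\phi\in\cH .
\]
The right-hand side is bounded in $\phi$, since the norm of $\cH$ controls
suprema over compact sets. The operator $T_f^{\min}$ is symmetric.
\end{defn}

\begin{remarks}\label{rem:stable}
Suppose that $\int f^-|u|^2\le c\,(\cE(u)+\norm u^2)$ on $\cC$, with any
constant $c$. Then $f$ is stable, and $\int f^-|\psi|^2<\infty$ on $\cH$ by
Fatou's lemma. In this case $\cT_f$ is the usual form $\int f|\psi|^2$ on
$\{\psi\in\cH:\int|f||\psi|^2<\infty\}$.

This applies when $f$ and $\rho$ are Kato decomposable. Indeed, $f^-$ and
$\rho^-$ are then infinitesimally form-bounded with respect to
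$\nabla^*\nabla$ \cite[Section 4.1]{Bod02}, and \eqref{eq:weitz} gives
$\norm{\nabla u}^2\le2\cE(u)+c\norm u^2$. It also applies to all symbols that
are bounded below. On the Fock-Bargmann space over $\C^n$ with $n\ge2$,
Hardy's inequality shows that it applies to $-a|w|^{-2}$ for every $a>0$,
although this function is not in the Kato class.
\end{remarks}

\section{Berezin-Toeplitz Evolutions as Limits of Schr\"odinger Semigroups}
\label{sec:limit}

\subsection{Semigroups with Complex Coupling}

We use the Trotter-Kato theorem in the following form, a special case of
\cite[Theorem 1.6.1]{EK86}. Let $-L_k$ and $-L$ generate contraction
semigroups on closed subspaces of $L^2$, and extend semigroups and resolvents
by zero. If $(1+L_k)^{-1}\psi\to(1+L)^{-1}\psi$ for all $\psi$ in the subspace
of $L$, then $e^{-tL_k}\psi\to e^{-tL}\psi$ for these $\psi$ and all $t\ge0$.

\begin{defn}
For stable $f$, put $\ve_0=1/(2D_0)$. If $\re\ve\ge0$ and $0<|\ve|\le\ve_0$,
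define on $\cQ$ the form
\[
 \cS_\ve=(1-\ve D_0)\,\cE+\ve q ,
\]
which equals $\cE(u)+\ve\int f|u|^2$ on $\cC$. Such values of $\ve$ are called
\emph{allowed}. In addition, every $\ve\in i\R$ is allowed for every symbol,
stable or not.
\end{defn}

Since $|\ve D_0|\le\frac12$, we have
\begin{equation}\label{eq:coercive}
 \cE(u)\le2\re\cS_\ve(u),\qquad
 |\ve|\,q(u)\le|\cS_\ve(u)|+\tfrac32\cE(u)\le4|\cS_\ve(u)| .
\end{equation}
By the Lax-Milgram lemma, $\cS_\ve$ therefore defines an m-accretive operator.

\begin{prop}\label{prop:semigroups}
For each allowed $\ve$ there is a strongly continuous contraction semigroup
$W^\ve_s=e^{-sS_\ve}$ on $L^2$ with the following properties.
\begin{enumerate}
\item[(a)] We have $(W^\ve_s)^*=W^{\bar\ve}_s$, and
$W_s^\ve\to W^0_s=e^{-sA}$ strongly as $\ve\to0$.
\item[(b)] If $f$ is stable and $0<|\ve|\le\ve_0$, then $S_\ve$ is the
operator of the form $\cS_\ve$.
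\item[(c)] Let $\ve\in i\R$, $\lambda>0$ and $\psi\in L^2\cap L^\infty_\loc$.
Then $u=(\lambda+S_\ve)^{-1}\psi$ lies in $\cQ(\cE)\cap L^\infty_\loc$ and
satisfies
\begin{gather}
 \lambda(v,u)+\cE(v,u)+\ve\int f\,h(v,u)=(v,\psi)\qquad(v\in\cC),
 \label{eq:weak}\\
 \lambda\norm u^2+\cE(u)=\re(u,\psi).\label{eq:energy}
\end{gather}
On each compact set, $\lambda u$ is bounded uniformly in $\lambda$ and $\ve$.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:FK}.
\end{proof}

\subsection{The Ultra-Diffusive Limit}

From now on $|z|=1$ and $\re z\ge0$. Whenever $z/D$ is allowed, we write
\[
 L_D=D\,S_{z/D},\qquad U_D(t)=e^{-tL_D}=W^{z/D}_{Dt}.
\]
Formally, $L_D=DA+zf$. We distinguish three cases.
\begin{enumerate}
\item[(I)] $\re z>0$ and $f$ is stable.
\item[(II)] $z=\pm i$, $f$ is stable, and $\cT_f$ is densely defined in $\cH$.
\item[(III)] $z=\pm i$ and $T_f^{\min}$ is essentially self-adjoint on $\cH$.
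In this case $T_f$ denotes its closure and $K_f=K$.
\end{enumerate}

\begin{lem}\label{lem:resolvent}
If $f$ is stable, then $(\lambda+L_D)^{-1}\to(\lambda+zT_f)^{-1}K_f$ strongly
as $D\to\infty$, for every $\lambda>0$.
\end{lem}
\begin{proof}
Let $u_D=(\lambda+L_D)^{-1}\psi$, so that
\begin{equation}\label{eq:res}
 \lambda(v,u_D)+(D-zD_0)\cE(v,u_D)+z\,q(v,u_D)=(v,\psi)\qquad(v\in\cQ).
\end{equation}
Taking $v=u_D$ and using \eqref{eq:coercive}, we see that $q(u_D)$ and
$D\cE(u_D)$ are bounded. Any weak limit point $u$ in $\cQ$ thus lies in
$\cQ\cap\cH$. For $v\in\cQ\cap\cH$ the middle term of \eqref{eq:res} vanishes,
and therefore $u=(\lambda+zT_f)^{-1}K_f\psi$. Finally,
\[
 \lambda\norm{u_D}^2+(\re z)\,q(u_D)\le\re(u_D,\psi)\longrightarrow
 \re(u,\psi)=\lambda\norm u^2+(\re z)\,q(u).
\]
Both terms on the left are weakly lower semicontinuous. Hence
$\norm{u_D}\to\norm u$, and the convergence is strong.
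\end{proof}

\begin{thm}\label{thm:strong}
In each of the cases \textup{(I)--(III)} and for every $t>0$, the operators
$U_D(t)$ converge strongly to $e^{-ztT_f}K_f$ as $D\to\infty$.
\end{thm}
\begin{proof}
We first consider $\psi$ in the range of $K_f$. In cases (I) and (II) the
claim follows from Lemma~\ref{lem:resolvent} and the Trotter-Kato theorem.

In case (III), put $u_D=(1+L_D)^{-1}\psi$ with $\psi\in\cH$. We apply
Proposition~\ref{prop:semigroups}(c) with $\lambda=1/D$. It shows that $u_D$
is locally bounded, uniformly in $D$, and that
$\norm{u_D}^2+D\cE(u_D)=\re(u_D,\psi)$. For $v$ in the domain of
$T_f^{\min}$, we test \eqref{eq:weak} with $\chi_jv$ and let $j\to\infty$.
This gives
\[
 (v,u_D)+z\int f\,h(v,u_D)=(v,\psi).
\]
Any weak limit point $u$ of $(u_D)$ lies in $\cH$. The section $fv$ is the sum
of an $L^2$-section and an integrable section of compact support. The local
bounds therefore allow us to pass to the limit, and
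$(v,u)+z(T_f^{\min}v,u)=(v,\psi)$. By essential self-adjointness,
$u=(1+zT_f)^{-1}\psi$. Since $\norm{u_D}^2\le\re(u_D,\psi)\to\norm u^2$, the
convergence is strong, and the Trotter-Kato theorem applies again.

Now let $K_f\psi=0$. In case (I), the numerical range of $L_D$ lies in the
sector $|\arg\zeta|\le\max\{\pi/6,|\arg z|\}<\pi/2$. Hence $(1+L_D)U_D(t)$ is
bounded uniformly in $D$. As $(1+L_D)^{-1}\psi\to0$, we obtain
$U_D(t)\psi\to0$. In cases (II) and (III) we have $\psi\perp\cH$. For each
fixed $s$,
\[
 \limsup_{D\to\infty}\norm{U_D(t)\psi}\le\lim_{D\to\infty}\norm{W_s^{z/D}\psi}
 =\norm{e^{-sA}\psi},
\]
and the right-hand side tends to zero as $s\to\infty$.
\end{proof}

In particular, the two definitions of $T_f$ agree when (II) and (III) both
hold.

\section{Probabilistic Representation in Real and Imaginary Time}
\label{sec:prob}

\subsection{Wiener Integrals and Regular Points}

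Let $\sB$ be Brownian motion with generator $D\Delta$. Its lifetime may be
finite. We write $p_{D,t}$ for the minimal heat kernel and $\E^{D,t}_{x,y}$
for the expectation of the Brownian bridge from $x$ to $y$ in time $t$; see
\cite{BP11}. The horizontal transport $H_{\sB,t}$ refers to the connection in
\eqref{eq:weitz}. Along a bridge it is defined on the two halves of the path.
The first half and the reversed second half have laws that are absolutely
continuous with respect to Brownian motion from $x$ and from $y$. Horizontal
transport is multiplicative under concatenation of paths and is inverted by
time reversal.

\begin{defn}
We set
\begin{equation}\label{eq:IOmega}
 I^\Omega_{D,t}(x,y)=p_{D,t}(x,y)\,\E^{D,t}_{x,y}\Bigl[
 e^{-\int_0^t(D\rho+zf)(\sB_r)\,dr}H^{-1}_{\sB,t}\,;\ \sB_{[0,t]}\subset\Omega\Bigr]
\end{equation}
and $I_{D,t}(x,y)=\lim_{\Omega\nearrow\M}I^\Omega_{D,t}(x,y)$, whenever these
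exist. If the expectation in \eqref{eq:intro} converges absolutely, then
$I_{D,t}(x,y)$ is the expression under the limit there.
\end{defn}

In the proofs we rescale time, so that $\sB$ has generator $\Delta$. Its law
from $x$ is $\bP_x$, and $\tau_\Omega$ is its exit time from $\Omega$. Put
\[
 F_s^\ve=e^{-\int_0^s(\rho+\ve f)(\sB_r)\,dr}H^{-1}_{\sB,s},\qquad
 W_s^{\Omega,\ve}\psi(x)=\E_x\bigl[F^\ve_s\psi(\sB_s);\,s<\tau_\Omega\bigr].
\]
Let $k^{\Omega,\ve}_s(x,y)$ be the corresponding bridge integral, so that
$I^\Omega_{D,t}=k^{\Omega,z/D}_{Dt}$. Replacing $F^\ve_s$ by its modulus
defines a scalar majorant $\overline W{}^{\Omega,\ve}_s$.

\begin{prop}[Feynman-Kac formula]\label{prop:FK}
Let $\ve$ be allowed. Then $\overline W{}^{\Omega,\ve}_s$ is bounded on
$L^2(m)$, locally uniformly in $s$. The operators $W_s^{\Omega,\ve}$ are
contractions with adjoints $W_s^{\Omega,\bar\ve}$, and they converge strongly
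to $W^\ve_s$ as $\Omega\nearrow\M$. The bound on the majorant is independent
of $\Omega$ if
\begin{equation}\label{eq:abs}
 -\Delta+\rho+(\re\ve)f\quad\text{is bounded below as a form on }C_c^\infty(\M).
\end{equation}
\end{prop}
\begin{proof}
See Appendix~\ref{app:FK}.
\end{proof}

\begin{defn}
A point $x$ is \emph{regular} if $\bP_x$-almost surely
$\int_0^s|f|(\sB_r)\,dr<\infty$ for some $s>0$. When $\re z>0$, we also
require a relatively compact open neighborhood $B$ of $x$ and a $\delta>0$
with
\begin{equation}\label{eq:regular}
 \int_0^1\E_x\Bigl[e^{-\delta\int_0^sf(\sB_r)\,dr};\,s<\tau_B\Bigr]ds<\infty .
\end{equation}
\end{defn}

The first condition is needed for the real-time integrand to be defined. It
implies that $\int_0^s|f|(\sB_r)\,dr$ is finite for all $s$ before the
lifetime, since the heat kernel is locally bounded at positive times.

\begin{lem}
Suppose that $z=\pm i$ or that $f$ is stable. Then almost every point is
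regular. If $f$ is in the local Kato class, in particular if it is locally
bounded, then every point is regular.
\end{lem}
\begin{proof}
For the first condition, both claims are \cite[Lemma 2.4]{Gun12}. With
$\delta=\ve_0$, the left-hand side of \eqref{eq:regular} is integrable over
$x\in B$ by Proposition~\ref{prop:FK}. For local Kato symbols it is bounded,
by Khas'minskii's lemma applied to $1_Bf$ \cite[Proposition 2.5]{Gun12}.
\end{proof}

\subsection{The Daubechies-Klauder Formula}

The next lemma reduces kernels to matrix elements. It does not presuppose that
$U_D(t)$ converges.

\begin{lem}\label{lem:reduction}
Suppose that $z=\pm i$ or that $f$ is stable. Let $x,y$ be regular and $t>0$.
For all large $D$, the integrals \eqref{eq:IOmega} converge absolutely and the
limit $I_{D,t}(x,y)$ exists independently of the exhaustion. For
$\xi\in\cL_x$ and $\eta\in\cL_y$,
\[
 \lim_{D\to\infty}\Bigl(h\bigl(\xi,I_{D,t}(x,y)\eta\bigr)-(e_\xi,U_D(t)e_\eta)\Bigr)=0 .
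\]
For such $D$, the expectation in \eqref{eq:intro} converges absolutely if
\eqref{eq:abs} holds with $\ve=z/D$.
\end{lem}
\begin{proof}
\textit{Step 1.} Let $\ve$ be $0$, $z/D$ or $\bar z/D$ with $D$ large. Choose
a relatively compact open neighborhood $B$ of $x$, as in \eqref{eq:regular} if
$\re z>0$. Let $\sigma\le1$ be the stopping time of Lemma~\ref{lem:stop}. If
$\ve$ is imaginary, then $|F^\ve_\sigma|\le c$. Otherwise, for
$\re\ve\le\delta/8$,
\[
 |F_\sigma^\ve|^4\le c\,\bigl(1+e^{-\frac\delta2\int_0^\sigma f(\sB_r)\,dr}\bigr),
\]
which is integrable by \eqref{eq:stop2} and \eqref{eq:regular}. Dominated
convergence gives $F^\ve_\sigma\to F^0_\sigma$ in $L^4(\bP_x)$ as $\ve\to0$.
By \eqref{eq:stop1} there are thus $\mu^\ve\in L^2([0,1];L^2)$ with
\[
 \E_x\bigl[h\bigl(\xi,F^\ve_\sigma G(\sigma,\sB_\sigma)\bigr)\bigr]
 =\int_0^1(\mu^\ve(r),G(r))\,dr
 \qquad\text{for all }G\in L^2([0,1];L^2),
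\]
and $\mu^\ve\to\mu^0$ in norm.

\textit{Step 2.} For $\Omega\supset B$, the strong Markov property gives
\[
 W_1^{\Omega,\ve}\psi(x)=\E_x\bigl[F^\ve_\sigma\,
 (W^{\Omega,\ve}_{1-\sigma}\psi)(\sB_\sigma)\bigr].
\]
The same identity for the majorant, together with \eqref{eq:stop1}, shows that
this converges absolutely and that the majorant of $k_1^{\Omega,\ve}(x,\cdot)$
is square-integrable. Consequently
\[
 k_1^{\Omega,\ve}(x,\cdot)^*\xi=\kappa^{\Omega,\ve}_\xi
 :=\int_0^1W^{\Omega,\bar\ve}_{1-r}\,\mu^\ve(r)\,dr .
\]
As $\Omega\nearrow\M$, these vectors converge in $L^2$ to
$\kappa^\ve_\xi=\int_0^1W^{\bar\ve}_{1-r}\mu^\ve(r)\,dr$. By
Proposition~\ref{prop:semigroups}(a), $\kappa^\ve_\xi\to\kappa^0_\xi$ as
$\ve\to0$.

If $\psi\in\cH$, then $W^0_r\psi=\psi$. By It\^o's formula and
\eqref{eq:weitz}, the process $F^0_r\psi(\sB_r)$ stopped at $\sigma$ is a
bounded martingale. Hence $(\kappa^0_\xi,\psi)=h(\xi,\psi(x))$, that is,
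$K\kappa^0_\xi=e_\xi$. The same construction applies to $y$ and $\eta$.

\textit{Step 3.} Let $\ve=z/D$ and $s=Dt>2$. We cut the bridge at the times
$1$ and $s-1$ and reverse its last part. This yields
\[
 h\bigl(\xi,k_s^{\Omega,\ve}(x,y)\eta\bigr)
 =\bigl(\kappa^{\Omega,\ve}_\xi,W^{\Omega,\ve}_{s-2}\,\kappa^{\Omega,\bar\ve}_\eta\bigr).
\]
The corresponding identity for the majorants proves absolute convergence.
Under \eqref{eq:abs} the resulting bound is independent of $\Omega$, which
proves the last assertion of the lemma. Letting $\Omega\nearrow\M$, we find for
any fixed $a>0$ and large $D$ that
\begin{align*}
 h\bigl(\xi,I_{D,t}(x,y)\eta\bigr)
 &=\bigl(W_a^{\bar\ve}\kappa^\ve_\xi,\;W^\ve_{s-2-2a}W^\ve_a\kappa^{\bar\ve}_\eta\bigr),\\
 (e_\xi,U_D(t)e_\eta)
 &=\bigl(W_{a+1}^{\bar\ve}e_\xi,\;W^\ve_{s-2-2a}W^\ve_{a+1}e_\eta\bigr).
\end{align*}
As $D\to\infty$, the difference
$W_a^\ve\kappa_\eta^{\bar\ve}-W^\ve_{a+1}e_\eta$ tends to
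$(e^{-aA}-K)\kappa^0_\eta$, and likewise for $\xi$. These limits tend to zero
as $a\to\infty$. Since $W^\ve_{s-2-2a}$ is a contraction, the lemma follows.
\end{proof}

\begin{thm}[Daubechies-Klauder formula]\label{thm:DK}
Let $\cL$ be a holomorphic Hermitian line bundle over a connected, complete
Hermitian manifold, let $f$ be real and locally integrable, and let $|z|=1$.
Assume one of the following.
\begin{enumerate}
\item[(I)] $\re z>0$ and $f$ is stable.
\item[(II)] $z=\pm i$, $f$ is stable, and $\cT_f$ is densely defined in $\cH$.
\item[(III)] $z=\pm i$ and $T_f^{\min}$ is essentially self-adjoint on $\cH$.
\end{enumerate}
Then for every $t>0$ and all regular points $x,y$,
\begin{equation}\label{eq:DK}
 \bigl(e^{-ztT_f}K_f\bigr)(x,y)=\lim_{D\to\infty}I_{D,t}(x,y).
\end{equation}
Almost every point is regular, and every point is regular if $f$ is in the
local Kato class. In cases \textup{(II)} and \textup{(III)} the left-hand side
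is the kernel of the unitary operator $e^{\mp itT_f}$ on $\cH$.
\end{thm}
\begin{proof}
Combine Lemma~\ref{lem:reduction} with Theorem~\ref{thm:strong}.
\end{proof}

\begin{remarks}
If $f$ and $\rho$ are Kato decomposable, then $f$ is stable by
Remarks~\ref{rem:stable}, every point is regular, and \eqref{eq:abs} holds.
Case (I) with $z=1$ thus contains the theorem of \cite{Bod02}, and case (II)
is its real-time counterpart.

Case (II) puts no restriction on the growth of $f^+$ beyond density of the
form domain, and it does not require essential self-adjointness. In case (III)
it suffices that some restriction of $T_f^{\min}$ is essentially self-adjoint.
If $\M$ is compact, then (III) holds for every integrable symbol.
\end{remarks}

The space $\cH$ depends only on the product $hm$. We may therefore choose $g$
freely and compensate in $h$.

\begin{consequence}\label{con:any}
Let $\cL$ be a holomorphic line bundle over any connected complex manifold,
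with a smooth, non-degenerate product $hm$. There is a complete Hermitian
metric that realizes this product and has $|\rho|\le1$. With this metric,
\eqref{eq:intro} holds at regular points, with absolutely convergent
expectations, for every symbol that is bounded below. The only proviso is that
$\cT_f$ be densely defined if $z=\pm i$. For $f=0$ this represents the
reproducing kernel of every such Bergman space.
\end{consequence}
\begin{proof}
The metric is constructed in Appendix~\ref{app:metric}. Symbols that are
bounded below are stable and satisfy \eqref{eq:abs}.
\end{proof}

\section{Limits of Validity}\label{sec:sharp}

\subsection{Necessity of Stability and Density}

\begin{prop}
Let $z=1$ and fix $D,t>0$. Suppose that for every $\Omega$ the integral
\eqref{eq:IOmega}, with the integrand replaced by its modulus, is integrable
over $\Omega\times\Omega$. If the operators with kernels $I^\Omega_{D,t}$ are
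bounded uniformly in $\Omega$, then $f$ is stable.
\end{prop}
\begin{proof}
Let $u\in C_c^\infty(\Omega)$ with $\norm u=1$, and put $f_k=\max\{f,-k\}$.
Let $L_k$ be the operator of the form $D\cE(v)+\int f_k|v|^2$ with Dirichlet
conditions on $\Omega$. Jensen's inequality for its spectral measure gives
\[
 \exp\Bigl(-tD\cE(u)-t\int f_k|u|^2\Bigr)\le(u,e^{-tL_k}u).
\]
By the Feynman-Kac formula \eqref{eq:knownFK} and dominated convergence, the
right-hand side tends to $(u,I^\Omega_{D,t}u)\le c$. Hence
$D\cE(u)+\int f|u|^2\ge-t^{-1}\log c$.
\end{proof}

Conversely, for stable $f$ these operators are uniformly bounded for all large
$D$, by Proposition~\ref{prop:FK}.

\begin{prop}\label{prop:dense}
Let $f$ be stable and $z=\pm i$. The limits $\lim_{D\to\infty}I_{D,t}(x,y)$
exist at all regular points and form the kernel of a unitary operator on $\cH$
for every $t>0$ if and only if $\cT_f$ is densely defined.
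\end{prop}
\begin{proof}
Sufficiency is case (II). For necessity, consider the uniformly bounded
functions $t\mapsto(e_\xi,U_D(t)e_\eta)$. By Lemma~\ref{lem:resolvent} their
Laplace transforms converge, so they converge to
$(e_\xi,e^{-ztT_f}K_fe_\eta)$ in the weak-$*$ topology of
$L^\infty(0,\infty)$. By Lemma~\ref{lem:reduction}, the pointwise limit of the
kernels has the same value for almost every $t$. The vectors $e_\xi$ over a
countable dense set of regular points are total in $\cH$. Thus $e^{-ztT_f}K_f$
is unitary on $\cH$ for some $t$, and $K_f=K$.
\end{proof}

\begin{conventions}
In the rest of this section $z=i$ and $\cH$ is the Fock-Bargmann space. Thus
$\M=\C$, $g=|dw|^2/\pi$, and $\cL$ is trivial with $h=e^{-|w|^2}$. In the
coordinates $w=\sqrt r\,e^{i\theta}$ we have
$h\,dm=e^{-r}dr\,d\theta/2\pi$. The functions $\varphi_k=w^k/\sqrt{k!}$ form an
orthonormal basis of $\cH$, and $\rho$ is constant. The gap above the lowest
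Landau level gives
\begin{equation}\label{eq:gap}
 \cE(u)=4\pi\norm{\partial_{\bar w}u}^2\ge\norm{u-Ku}^2 .
\end{equation}
For smooth $f$ the Wiener integrals converge absolutely, and by
Lemma~\ref{lem:reduction}
\begin{equation}\label{eq:origin}
 I_{D,t}(0,0)=(\varphi_0,U_D(t)\varphi_0)+o(1)\qquad\text{as }D\to\infty .
\end{equation}
\end{conventions}

Without density the real-time limit need not exist, so the projector $K_f$
cannot rescue the formula as it does in imaginary time.

\begin{prop}\label{prop:log}
For the positive symbol $f=e^{r}/(1+r)$ and every $t>0$,
\[
 I_{D,t}(0,0)=(\log D)^{-it}+o(1)\qquad\text{as }D\to\infty .
\]
\end{prop}
\begin{proof}
Define $R$ by $e^R=D(\log D)^{3/2}$ and put $\chi=\min\{1,(R-r)^+\}$. Then
\[
 D\cE(\chi)\le cDRe^{-R}\to0,\qquad
 D^{-1}\norm{f\chi}^2\le cD^{-1}R^{-2}e^R\to0 ,
\]
and $\mu_D:=(\varphi_0,f\chi)/(\varphi_0,\chi)=\log\log D+o(1)$. The function
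$(f-\mu_D)\chi$ is radial with mean zero, hence orthogonal to $\cH$.

Let $u_D=(1+L_D-i\mu_D)^{-1}\varphi_0$, which is the resolvent for the symbol
$f-\mu_D$. By \eqref{eq:energy}, $\norm{u_D}\le1$ and $D\cE(u_D)\le1$. Testing
\eqref{eq:weak} with $\chi$ and using \eqref{eq:gap}, we obtain
\[
 |(\chi,u_D-\varphi_0)|\le(D\cE(\chi))^{1/2}+D^{-1/2}\norm{(f-\mu_D)\chi}\to0 .
\]
Since $\chi\to\varphi_0$ in $L^2$, it follows that $u_D\to\varphi_0$. The
Trotter-Kato theorem, with the zero operator on $\C\varphi_0$ as the limit,
gives $e^{it\mu_D}U_D(t)\varphi_0\to\varphi_0$. Now use \eqref{eq:origin}.
\end{proof}

\subsection{A Self-Adjoint Operator That Is Not Represented}

The most general self-adjointness criterion in \cite[Section 2.2]{Bod02}
involves holomorphic sections only. It asks that $\int f^-|\psi|^2$ be bounded
relative to $\int f^+|\psi|^2$ on $\cH$, with bound less than one. We show that
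this does not imply the real-time formula. The idea is to hide the dominating
part of $f^+$ on sets of very small capacity. Holomorphic functions detect
this part, but Brownian motion misses it until $D$ is very large.

\begin{thm}\label{thm:counter}
There is a smooth real function $f$ on $\C$ with the following properties.
\begin{enumerate}
\item[(a)] The space $\{\psi\in\cH:\int|f||\psi|^2<\infty\}$ contains all
polynomials, and on it
\[
 \int f^-|\psi|^2\le\tfrac12\int f^+|\psi|^2+\tfrac12\norm\psi^2 .
\]
Thus $\int f|\psi|^2$ is a closed, semibounded, densely defined form. Let
$T_f$ be its self-adjoint operator on $\cH$.
\item[(b)] For almost every $t>0$, the integrals $I_{D,t}(0,0)$ do not
converge to $e^{-itT_f}(0,0)$ as $D\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
\textit{Step 1: building blocks.} Fix a probability density
$\nu\in C_c^\infty(0,1)$ and put
\[
 b_N=2e^{-\sqrt N}\,\nu(r-N/2)\,e^r\cos N\theta .
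\]
Then
\begin{equation}\label{eq:moments}
 \int|b_N||w^k|^2\,e^{-r}\,dm\le2e^{-\sqrt N}(N/2+1)^k ,
\end{equation}
which is summable over $N$ for each $k$. Integration over $\theta$ shows that
$Kb_N\varphi_N=c_N\varphi_0+c_N'\varphi_{2N}$ with
\[
 c_N\ge e^{-\sqrt N}\,\frac{(N/2)^{N/2}}{\sqrt{N!}},\qquad
 0\le\frac{c_N'}{c_N}\le\frac{(N/2+1)^N}{\sqrt{(2N)!}} .
\]
Since $2<e<4$, Stirling's formula gives $c_N\to\infty$ and $c'_N/c_N\to0$.

\textit{Step 2: induction.} We construct smooth, compactly supported functions
$f_j$ and $v_j$, and numbers $D_j$. Suppose that this has been done for all
smaller indices, and put $G_j=\sum_{l<j}f_l$. Choose $N=N_j>N_{j-1}$ so large
that the set $\{r\ge N/2-1\}$ misses the supports of all earlier $f_l$ and
$v_l$, and that
\begin{equation}\label{eq:large}
 c_N\ge j\,(1+\norm{G_j}_\infty+c_N').
\end{equation}
Put $M_j=\norm{G_j}_\infty+\norm{b_N}_\infty$ and $D_j=j+M_j^2$.

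The bounded operator $T_{|b_N|}$ is the integral of $|b_N(w)|\,\Pi_w$ over
$dm(w)$, where $\Pi_w$ is the projector onto the coherent state at $w$. This
projector is norm continuous in $w$, so we may approximate the integral by a
Riemann sum. We obtain a finite set $P\subset\operatorname{supp}b_N$ such that
every neighborhood of $P$ supports a smooth function $\beta\ge0$ with
\begin{equation}\label{eq:beta}
 \norm{T_\beta-2T_{|b_N|}}\le2^{-j}.
\end{equation}
Finite subsets of the plane have zero capacity, so
$C_c^\infty(\C\setminus P)$ is dense in $\cQ(\cE)$. As $\cE(\varphi_N)=0$,
there is a $v_j\in C_c^\infty(\C\setminus P)$ with
\[
 \norm{v_j-\varphi_N}\le(1+M_j)^{-1},\qquad D_j\,\cE(v_j)\le1 .
\]
Now choose $\beta$ as in \eqref{eq:beta}, with compact support in
$\{r>N/2-1\}\setminus\operatorname{supp}v_j$, and put $f_j=b_N+\beta$.

The $f_j$ have disjoint supports that tend to infinity, so $f=\sum_jf_j$ is
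smooth. By construction,
\begin{equation}\label{eq:invisible}
 fv_j=(G_j+b_{N_j})\,v_j .
\end{equation}

\textit{Step 3: the form.} Let $\psi\in\cH$ and put
$a_j=\int|b_{N_j}||\psi|^2$, where $|\psi|$ includes the weight $h$. Since
$\beta\ge0$, we have $\int f_j^-|\psi|^2\le a_j$. By \eqref{eq:beta},
\[
 \int f_j|\psi|^2\ge a_j-2^{-j}\norm\psi^2,\qquad
 \int|f_j||\psi|^2\le3a_j+2^{-j}\norm\psi^2 .
\]
The first inequality yields
$\int f_j^+|\psi|^2\ge2\int f_j^-|\psi|^2-2^{-j}\norm\psi^2$, and summation
gives the bound in (a). The second inequality and \eqref{eq:moments} show that
the domain contains the polynomials. The form of $f^+$ is closed by Fatou's
lemma, so the KLMN theorem completes the proof of (a).

\textit{Step 4: the resolvents.} Fix $\lambda>0$ and let
$u=(\lambda+L_{D_j})^{-1}\varphi_0$ and $N=N_j$. Constants may now depend on
$\lambda$, but not on $j$. By \eqref{eq:energy}, $\norm u\le c$ and
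$D_j\cE(u)\le c$. Testing \eqref{eq:weak} with $v_j$ therefore gives
$|(fv_j,u)|\le c$. By \eqref{eq:invisible},
$\norm{fv_j-b_N\varphi_N}\le1+\norm{G_j}_\infty$. By \eqref{eq:gap},
\[
 |(b_N\varphi_N,u-Ku)|\le M_j\,\cE(u)^{1/2}\le c .
\]
Together these estimates give
$|(Kb_N\varphi_N,u)|\le c\,(1+\norm{G_j}_\infty)$. With Step 1 and
\eqref{eq:large} we conclude that $|(\varphi_0,u)|\le c/j$.

Thus the Laplace transforms of the bounded functions
$t\mapsto(\varphi_0,U_{D_j}(t)\varphi_0)$ tend to zero. These functions
therefore tend to zero in the weak-$*$ topology of $L^\infty(0,\infty)$. By
\eqref{eq:origin}, the limit of $I_{D,t}(0,0)$ is zero for almost every $t$ at
which it exists.

On the other hand, $T_f+1\ge0$, so
$\zeta\mapsto(\varphi_0,e^{-\zeta(T_f+1)}\varphi_0)$ is bounded, holomorphic
and not identically zero in the right half-plane. By the theorem of F.~and
M.~Riesz its boundary values vanish only on a null set. Hence
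$e^{-itT_f}(0,0)\ne0$ for almost every $t$, which proves (b).
\end{proof}

\section{Summary and Outlook}\label{sec:summary}

We have proved the Daubechies-Klauder formula on complete Hermitian manifolds
without curvature assumptions. For stable symbols the picture is complete. The
formula always holds when $\re z>0$, and in real time it represents a unitary
group exactly when the form is densely defined. Without stability, the
imaginary-time integrals do not define uniformly bounded operators. The
real-time integrals still exist. They give the correct group if the minimal
operator is essentially self-adjoint, but a closed, semibounded form on the
Bergman space is not enough.

We have not characterized the unstable symbols for which the real-time limit
exists. A natural test case is a polynomial symbol on the Fock-Bargmann space
whose minimal operator has nonzero deficiency indices. It would be interesting
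to know whether the regularization then selects an extension of that operator,
and which one.

\appendix

\section{A Stopping Time with a Controlled Distribution}

The following lemma is a probabilistic mean value inequality. It does not
involve the symbol, and it uses only the local geometry.

\begin{applem}\label{lem:stop}
Let $B$ be a relatively compact open neighborhood of a point $x_0$. There are
a neighborhood $U$ of $x_0$, a constant $c$, and a stopping time $\sigma\le1$
for the filtration of $\sB$ enlarged by independent variables, such that the
following holds for all $x\in U$. Almost surely $\sigma<\tau_B$. For all
non-negative random variables $Z$, functions $G$ and measurable path
functionals $Y_s$,
\begin{align}
 \E_x\bigl[Z\,G(\sigma,\sB_\sigma)\bigr]
 &\le c\,\norm Z_{L^4(\bP_x)}\norm G_{L^2([0,1]\times\M)},\label{eq:stop1}\\
 \E_x[Y_\sigma]&\le c\,\Bigl(\int_0^1\E_x[Y_s^2;\,s<\tau_B]\,ds\Bigr)^{1/2}.
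 \label{eq:stop2}
\end{align}
\end{applem}
\begin{proof}
Choose $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$, and a neighborhood $U$ of
$x_0$ such that $\chi=1$ near $\overline U$. Let $\tau$ and $\tau_k$ be the
exit times from $\{\chi>0\}$ and $\{\chi>1/k\}$. For large $a$ we have
\[
 \Delta\chi^{-6}=42\chi^{-8}|d\chi|^2-6\chi^{-7}\Delta\chi\le a\chi^{-8}.
\]
Put $V=a(\chi^{-2}-1)$ and $\Lambda_s=\exp(-\int_0^sV(\sB_r)\,dr)$. By It\^o's
formula, $e^{-as}\chi^{-6}(\sB_s)\Lambda_s$ stopped at $\tau_k$ is a
supermartingale. Letting $k\to\infty$, we find that $\Lambda_\tau=0$ almost
surely on $\{\tau\le1\}$, and that
\begin{equation}\label{eq:super}
 \E_x\bigl[\chi^{-6}(\sB_s)\Lambda_s;\,s<\tau\bigr]\le e^a\qquad(0\le s\le1).
\end{equation}

Let $\theta$ be uniform on $[\frac12,1]$ and $\upsilon$ uniform on $(0,1)$,
independent of each other and of $\sB$. Set
$\sigma=\theta\wedge\inf\{s<\tau:\Lambda_s\le\upsilon\}$. Then $\sigma<\tau$
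almost surely. Given the path, $\sigma$ has a density on $[0,1]$ that is
bounded by
\[
 \omega_s=\bigl(V(\sB_s)+2\cdot1_{\{s\ge1/2\}}\bigr)\,\Lambda_s\,1_{\{s<\tau\}}.
\]
By \eqref{eq:super}, $\int_0^1\E_x[\omega_s^3]\,ds\le c$. The Cauchy-Schwarz
inequality now gives \eqref{eq:stop2}.

If $\omega_s>0$, then $\sB_s\in\operatorname{supp}\chi$, and either $s\ge1/2$
or $\chi(\sB_s)<1$. On the corresponding set of pairs $(s,y)$ the heat kernel
$p_{1,s}(x,y)$ is bounded uniformly in $x\in U$, because it extends smoothly
to $s=0$ off the diagonal \cite[Chapter 9]{Gri09}. H\"older's inequality
yields
\begin{align*}
 \E_x\bigl[G(\sigma,\sB_\sigma)^{4/3}\bigr]
 &\le\int_0^1\E_x\bigl[G(s,\sB_s)^{4/3}\omega_s\bigr]ds\\
 &\le c\Bigl(\int_0^1\E_x\bigl[G(s,\sB_s)^2;\,\omega_s>0\bigr]ds\Bigr)^{2/3}
 \le c\,\norm G_{L^2}^{4/3}.
\end{align*}
A second application, with exponents $4$ and $4/3$, gives \eqref{eq:stop1}.
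\end{proof}

\section{A Feynman-Kac Formula with Complex Coupling}\label{app:FK}

We prove Propositions~\ref{prop:semigroups} and~\ref{prop:FK} together. The
starting point is G\"uneysu's formula \cite[Theorems 2.9 and 2.11]{Gun12},
applied to the components of $\Omega$. Let $V$ be real, integrable on $\Omega$
and bounded below. Then the operator $L$ of the form
$\norm{\nabla u}^2+\int V|u|^2$ on $H^1_0(\Omega)\cap L^2(V^+)$ satisfies
\begin{equation}\label{eq:knownFK}
 e^{-sL}\psi(x)=\E_x\Bigl[e^{-\int_0^sV(\sB_r)\,dr}H^{-1}_{\sB,s}\psi(\sB_s);\,s<\tau_\Omega\Bigr]
\end{equation}
for almost every $x$. The same holds for scalar functions. By truncation and
bounded approximation, $C_c^\infty(\Omega)$ is a core for this form. By
analyticity, \eqref{eq:knownFK} extends to bounded complex $V$.

\subsection*{The majorant}
Let $V$ be real and locally integrable, with $-\Delta+V\ge-c$ as a form on
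$C_c^\infty(\Omega)$. We apply the scalar version of \eqref{eq:knownFK} to
$\max\{V,-k\}$ and let $k\to\infty$. By monotone convergence, the Wiener
expectation for $V$ defines an operator of norm at most $e^{cs}$. This proves
the assertion under \eqref{eq:abs}.

For imaginary $\ve$ the majorant is bounded because $\rho$ is bounded on
$\Omega$. Now let $f$ be stable. Choose finitely many smooth, compactly
supported sections $\varsigma_l$ with $\sum_l|\varsigma_l|^2=1$ on $\Omega$.
For real $\phi\in C_c^\infty(\Omega)$,
\[
 \int f\phi^2=\sum_l\int f|\phi\varsigma_l|^2\ge-D_0\sum_l\cE(\phi\varsigma_l)
 \ge-2D_0\int|d\phi|^2-c\int\phi^2 .
\]
So $V=\ve_0f$ has the property above. For $0\le\re\ve\le\ve_0$ and
$s<\tau_\Omega$,
\begin{equation}\label{eq:dom}
 |F^\ve_s|\le e^{cs}\bigl(1+e^{-\ve_0\int_0^sf(\sB_r)\,dr}\bigr),
\end{equation}
and the majorant is again bounded.

\subsection*{Stable symbols}
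Define $S_\ve$ by the form $\cS_\ve$. Define $S^\Omega_\ve$ by its restriction
to the closure of $C_c^\infty(\Omega)$ in $\cQ$. The adjoints are obtained by
conjugating $\ve$. By \eqref{eq:coercive} and C\'ea's lemma, the resolvents of
$S^\Omega_\ve$ converge strongly to those of $S_\ve$ as $\Omega\nearrow\M$.
The semigroups then converge as well.

We claim that $W^{\Omega,\ve}_s=e^{-sS_\ve^\Omega}$. First let $\ve$ be real,
and let $S_k$ be the Dirichlet operator for $f_k=\max\{f,-k\}$. Then
\[
 (\psi,(1+S_k)^{-1}\psi)=\sup_{v\in C_c^\infty(\Omega)}
 \Bigl\{2\re(v,\psi)-\norm v^2-\cE(v)-\ve\int f_k|v|^2\Bigr\}.
\]
This increases to $(\psi,(1+S^\Omega_\ve)^{-1}\psi)$, so the resolvents and
semigroups converge strongly. The expectations in \eqref{eq:knownFK} converge
by dominated convergence, which proves the claim for real $\ve$.

The matrix elements of both sides are holomorphic in the open half-disc of
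allowed $\ve$ and continuous up to its boundary, apart from $\ve=0$. For the
Wiener integral this follows from \eqref{eq:dom}. For the semigroup,
holomorphy is \cite[Theorem IX.2.6]{Kat76}, and continuity follows from
\eqref{eq:coercive} and the Trotter-Kato theorem. Hence the claim holds in
general.

It remains to let $\ve\to0$. For $u_\ve=(1+S_\ve)^{-1}\psi$, both $\cE(u_\ve)$
and $|\ve|\,q(u_\ve)$ are bounded by \eqref{eq:coercive}. Therefore
$\cS_\ve(v,u_\ve)-\cE(v,u_\ve)=O(|\ve|^{1/2})$ for $v\in\cC$, and $u_\ve$ tends
weakly in $\cQ(\cE)$ to $u=(1+A)^{-1}\psi$. The convergence is strong because
\[
 \norm{u_\ve}^2+(1-D_0|\ve|)\,\cE(u_\ve)\le\re(u_\ve,\psi)\to\norm u^2+\cE(u).
\]
The Trotter-Kato theorem gives $W^\ve_s\to e^{-sA}$.

\subsection*{Imaginary coupling}
Now $f$ is any symbol. Take imaginary numbers $\ve_k\to\ve$, sets
$\Omega_k\nearrow\M$, and bounded real functions $f_k$ with $|f_k|\le|f|$ and
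$f_k\to f$ almost everywhere. Let $S_k$ be the Dirichlet realization of
$2\bar\partial^*\bar\partial+\ve_kf_k$ on $\Omega_k$. It is m-accretive, and
its semigroup is given by \eqref{eq:knownFK}.

\textit{Step 1: a local bound.} Let $\psi\in L^2\cap L^\infty_\loc$, and take
$B$, $U$ and $\sigma$ from Lemma~\ref{lem:stop}. Let $F$ denote the integrand
for $S_k$, where $\Omega_k\supset B$. For almost every $x\in U$, the strong
Markov property gives
\[
 e^{-sS_k}\psi(x)=\E_x\bigl[F_s\psi(\sB_s);\,s\le\sigma\bigr]
 +\E_x\bigl[F_\sigma\,(e^{-(s-\sigma)S_k}\psi)(\sB_\sigma);\,\sigma<s\bigr].
\]
Up to time $\sigma$ we have $|F|\le c$. By \eqref{eq:stop1}, the right-hand
side is at most $c\,(\norm\psi_{L^\infty(B)}+\norm\psi)$, uniformly in $s$,
$k$ and $\ve_k$. So $u_k=(\lambda+S_k)^{-1}\psi$ satisfies $\lambda|u_k|\le c$
on any given compact set, once $k$ is large.

\textit{Step 2: the resolvents converge.} Each $u_k$ obeys \eqref{eq:energy}.
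A subsequence therefore converges weakly in $\cQ(\cE)$, and weak-$*$ in
$L^\infty$ on compact sets, to some $u$. Since $f_kv\to fv$ in $L^1$ for
$v\in\cC$, the limit solves \eqref{eq:weak}.

Any solution $u\in\cQ(\cE)\cap L^\infty_\loc$ of \eqref{eq:weak} obeys
\eqref{eq:energy}. To see this, test with $\chi_j^2u$ and take real parts,
which removes the term with $f$. Then let $j\to\infty$. Applied to the
difference of two solutions, this identity shows that $u$ is unique. Comparing
it with \eqref{eq:energy} for $u_k$ shows that $u_k\to u$ strongly.

\textit{Step 3: the semigroup.} The maps $R(\lambda):\psi\mapsto u$ extend to
$L^2$ with norm at most $1/\lambda$, and they inherit the resolvent identity.
For $v\in\cC$, equations \eqref{eq:weak} and \eqref{eq:energy} and the local
bound give $(v,\lambda u-\psi)=O(\lambda^{-1/2})$ as $\lambda\to\infty$. Thus
$\lambda R(\lambda)$ tends weakly to the identity, so $R(\lambda)$ is
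injective with dense range. By the Hille-Yosida theorem it is the resolvent of
a contraction semigroup $W^\ve_s$. This proves
Proposition~\ref{prop:semigroups}(c), and $W^0_s=e^{-sA}$. By the Trotter-Kato
theorem, $e^{-sS_k}\to W^\ve_s$ strongly for every choice of the three
sequences.

\textit{Step 4: the Wiener integrals.} For fixed $\Omega$ and $\ve$, the
semigroups for the truncations of $f$ converge strongly to
$W^{\Omega,\ve}_s$, by dominated convergence in \eqref{eq:knownFK}. So these
operators are contractions with the stated adjoints. Given $s$ and $\psi$, we
may choose $f_k$ so close to $f$ that
$\norm{(e^{-sS_k}-W_s^{\Omega_k,\ve_k})\psi}\le1/k$. By Step 3,
$W_s^{\Omega_k,\ve_k}\psi\to W^\ve_s\psi$. With constant $\ve_k$ this is the
convergence in Proposition~\ref{prop:FK}. With $\ve_k\to0$ and sufficiently
large $\Omega_k$ it gives $W_s^{\ve_k}\psi\to W^0_s\psi$.

Finally, when $f$ is stable and $\ve$ is imaginary, the two constructions of
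$W^\ve_s$ agree, since both are the limit of $W_s^{\Omega,\ve}$. \qed

\section{A Complete Metric with Bounded Curvature Term}\label{app:metric}

We adapt the conformal rescaling by which Greene \cite{Gre78} obtained
complete metrics of bounded curvature. Let $g_0$ be any Hermitian metric, and
choose $h_0$ so that $h_0m_0$ is the prescribed product. For a smooth function
$w>0$ put $g=w^{-2}g_0$ and $h=w^{2n}h_0$, so that $hm=h_0m_0$. Below, the
index $0$ refers to $g_0$.

Take a local holomorphic frame $e$ and write $\nabla e=\alpha\otimes e$. The
form $\cE$ arises from that of $g_0$ by inserting the weight $w^2$. Hence
\[
 2\bar\partial^*\bar\partial(\phi e)=w^2(-\Delta_0\phi+X\phi)\,e ,
\]
where the complex vector field $X$ is an affine function of $d\log w$, with
smooth coefficients that do not depend on $w$. On the other hand,
\[
 \nabla^*\nabla(\phi e)
 =-\bigl(\Delta\phi+2g(\alpha,d\phi)+(\operatorname{div}\alpha+g(\alpha,\alpha))\phi\bigr)e ,
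\]
with $g$ extended bilinearly, and
$\Delta\phi=w^2\bigl(\Delta_0\phi-(2n-2)g_0(d\log w,d\phi)\bigr)$. Comparing
first-order terms in \eqref{eq:weitz}, we see that $\alpha$ is affine in
$d\log w$ in the same sense. The zeroth-order terms give
\[
 \rho=w^2\bigl(\operatorname{div}_0\alpha-(2n-2)g_0(d\log w,\alpha)+g_0(\alpha,\alpha)\bigr).
\]
There is thus a continuous function $C$ on $\M$, independent of $w$, with
\[
 |\rho|\le C\,N(w)^2,\qquad N(w)=|w|+|dw|_0+|\operatorname{Hess}_0w|_0 .
\]

Let $\varrho$ be a smooth proper function on $\M$. Choose a continuous
function $\delta>0$ with $C\delta^2\le1$ and $\delta|d\varrho|_0\le1$. Take a
locally finite partition of unity $\{\phi_j\}_{j\ge1}$ with compact supports,
and numbers $a_j>0$ with $a_jN(\phi_j)\le2^{-j}\delta$. Then
$w=\sum_ja_j\phi_j$ is smooth and positive, and $N(w)\le\delta$. It follows
that $|\rho|\le1$. Moreover $|d\varrho|_g\le1$, so $g$ is complete. \qed

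\end{document}
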